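\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Simp}{Simp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Perfect Delaunay polytopes beyond dimension seven]{Perfect Delaunay polytopes and Delaunay simplices beyond dimension seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Delaunay polytope of a lattice is {\em perfect} if only one ellipsoid passes through its vertices. Perfect Delaunay polytopes and Delaunay simplices have been classified up to dimension $7$.

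Here we show that dimension $8$ has exactly one centrally symmetric perfect Delaunay polytope. For large $n$ we show that the number of types of $n$-dimensional perfect Delaunay polytopes lies between $n^{(3/4-o(1))n^2}$ and $n^{(5/4+o(1))n^2}$. The lower bound comes from a way of storing a table of integers in an extreme ray of the Erdahl cone.

We also find the leading term for Delaunay simplices: there are $n^{n^2/2}e^{O(n^2)}$ types.
\end{abstract}

\section{Introduction}

Let $L\subset \RR^n$ be a lattice. A {\em Delaunay polytope} of $L$ is a full-dimensional polytope whose vertices are all the points of $L$ on a sphere with no point of $L$ inside. It is {\em perfect} if this sphere is the only quadric through its vertices. Two Delaunay polytopes have the same {\em type} if an affine isomorphism of their lattices maps one to the other. We write $\Perf(n)$ for the number of types of perfect Delaunay polytopes of dimension $n$, and $\Simp(n)$ for the number of types of Delaunay simplices.

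Up to dimension $6$ the only perfect Delaunay polytopes are $[0,1]$ and the Schl\"afli polytope $2_{21}$ \cite{Erdahl,Hyp7}. Dutour Sikiri\'c \cite{Seven} proved by computer that those of dimension $7$ are the Gosset polytope $3_{21}$, with $56$ vertices, and the Erdahl--Rybnikov polytope $ER_7$, with $35$ vertices. He deduced that $\Simp(7)=11$. In dimension $8$ there is a conjectural list of $27$ perfect Delaunay polytopes \cite{LowDim}. We prove that this list contains all the centrally symmetric ones.

\begin{theorem}\label{ThmEight}
There is exactly one type of centrally symmetric perfect Delaunay polytope of dimension $8$. Its $72$ vertices are the points $\pm e_i$ and $\pm(e_i+e_j-\frac14\one)$, $i<j$, of $\RR^8$, where $\one=(1,\dots,1)$.
\end{theorem}
\proof See Section \ref{SecEight}. \qed

This polytope is called $D^8_2$ in \cite{LowDim} and $P(8,2)$ in \cite{NonGen}. The closest earlier result is the computer enumeration of the vertices of the hypermetric polytope on $8$ points \cite{Hyp8}. In our language it covers the case where, with the origin at the center, eight vertices form a basis of the lattice generated by $L$ and the center. We need no such hypothesis, and no computation other than that of \cite{Seven}.

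In higher dimensions several infinite series of perfect Delaunay polytopes are known \cite{Series,EOR,NonGen}. Each gives polynomially many types in dimension $n$. We bound the total number from both sides.

\begin{theorem}\label{ThmPerfect}
As $n\to\infty$ we have
\begin{equation*}
\tfrac34\, n^2\log n-O(n^2\log\log n)\;\leq\; \log \Perf(n)\;\leq\; \tfrac54\, n^2\log n+O(n^2).
\end{equation*}
\end{theorem}
\proof See Sections \ref{SecUpper} and \ref{SecLower}. \qed

For Delaunay simplices our two bounds have the same leading term.

\begin{theorem}\label{ThmSimplices}
As $n\to\infty$ we have $\log \Simp(n)=\frac12\, n^2\log n+O(n^2)$.
\end{theorem}
\proof See Section \ref{SecSimplices}. \qed

The corresponding counting problem for perfect quadratic forms is studied in \cite{Bacher,Woerden}. Our upper bound on $\Perf(n)$ adapts van Woerden's volume argument \cite{Woerden}. Both of our upper bounds depend on a covering radius estimate of Regev and Stephens-Davidowitz \cite{RSD} and on the slicing theorem of Klartag and Lehec \cite{KL}. Delaunay simplices of super-exponential volume were first constructed in \cite{SSV}.

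Two natural questions are not settled here. We do not prove that the list of $27$ polytopes is complete. We also do not know whether $\log\Perf(n)/(n^2\log n)$ has a limit.

In Section \ref{SecSets} we recall the Erdahl cone and give two ways of raising the dimension of a Delaunay polytope. Section \ref{SecEight} treats dimension $8$. In Section \ref{SecUpper} we bound the covariance of a Delaunay polytope and deduce the upper bound on $\Perf(n)$. Section \ref{SecLower} contains the construction for the lower bound. In Section \ref{SecSimplices} we count Delaunay simplices.

\section{Delaunay sets and the Erdahl cone}\label{SecSets}

Let $E_2(n)$ be the space of polynomials of degree at most $2$ on $\RR^n$. The {\em Erdahl cone} $Erdahl(n)$ consists of the $f\in E_2(n)$ that are nonnegative on $\ZZ^n$. We write $Z(f)$ for the set of zeros of $f$ in $\ZZ^n$, and $Q[x]$ for the value of a quadratic form $Q$ at $x$.

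A {\em Delaunay set} is a set $Z(f)$ that affinely spans $\RR^n$, where $f\in Erdahl(n)$ has positive definite quadratic part. These are the vertex sets of Delaunay polytopes, and we identify a polytope with its vertex set. No two points of a Delaunay set are congruent modulo $2$, since their midpoint would be inside the ellipsoid. So a Delaunay set has at most $2^n$ points. A Delaunay set $P=Z(f_P)$ is perfect exactly when every element of $E_2(n)$ vanishing on $P$ is a multiple of $f_P$.

The Erdahl cone is closed and contains no line, so each of its faces is generated by extreme rays. By \cite[Theorem 2.1]{Erdahl} every extreme ray is generated by one of the following:
\begin{enumerate}
\item the constant $1$;
\item the square of an affine function;
\item a function $f_P\circ\pi$, where $P\subset\ZZ^d$ is a perfect Delaunay set, $1\leq d\leq n$, and $\pi:\ZZ^n\to\ZZ^d$ is affine and surjective.
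\end{enumerate}

\begin{definition}
A Delaunay set $D\subset\ZZ^n$ is {\em independent} if every function $D\to\RR$ is the restriction of an element of $E_2(n)$.
\end{definition}

\begin{lemma}\label{LemRound}
Let $D\subset \ZZ^n$ be an independent Delaunay set.

(i) Every affinely spanning subset of $D$ is an independent Delaunay set.

(ii) Let $\ell$ be an affine function such that $T=\{x\in D:\ell(x)\in\frac12+\ZZ\}$ is nonempty and affinely independent. Then
\begin{equation*}
D^{\ell}=\left\{(x,y)\in D\times\ZZ\;:\; |y-\ell(x)|\leq \tfrac12\right\}
\end{equation*}
is an independent Delaunay set of $\ZZ^{n+1}$.
\end{lemma}
\proof Write $D=Z(f)$ as above. There is $c>0$ with $f(x)\geq c(1+|x|^2)$ on $\ZZ^n\setminus D$. So for any $g\in E_2(n)$ and large $\lambda$, the function $\lambda f+g$ is positive on $\ZZ^n\setminus D$ and has positive definite quadratic part.

For (i) take $g$ equal to $0$ on the subset and to $1$ on the rest of $D$.

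For (ii) take $g(x)=-\dist(\ell(x),\ZZ)^2$ on $D$. Then $\lambda f(x)+g(x)+(y-\ell(x))^2$ belongs to $Erdahl(n+1)$ and has zero set $D^\ell$. This set is spanning because $T\neq\emptyset$. Now let $\phi$ be a function on $D^\ell$. There is an affine function $h$ whose value at each $x\in T$ is the increment of $\phi$ between the two points above $x$. Then $\phi(x,y)-y\,h(x)$ depends only on $x$, so it is the restriction of an element of $E_2(n)$. \qed

\begin{lemma}\label{LemEmbed}
Let $P\subset\ZZ^d$ be a perfect Delaunay set and let $n\geq d+13$. There is a perfect Delaunay set $P^+\subset\ZZ^n$ with $f_{P^+}(x,0)=f_P(x)$.
\end{lemma}
\proof By \cite{NonGen}, every dimension at least $13$ has a perfect Delaunay polytope whose vertices generate a sublattice of index $2$. Let $G\subset\ZZ^{n-d}$ be one, with $0\in G$. Take a linear form $\chi$ that is integral on $G$ and has $\chi(\ZZ^{n-d})=\frac12\ZZ$. Let $w$ be the difference of two distinct points of $P$, and put
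\begin{equation*}
F_\lambda(x,z)=f_P(x-\chi(z)w)+\lambda f_G(z).
\end{equation*}
The first term is bounded below, and it is nonnegative at lattice points with $z\in G$. It is negative at some lattice point, since $f_P$ is negative at the midpoint of the two chosen points. As $f_G$ tends to infinity, there is a least $\lambda>0$ with $F_\lambda\in Erdahl(n)$. For this $\lambda$ the set $P^+=Z(F_\lambda)$ contains a point with $z\notin G$. It also contains all $(x+\chi(z)w,z)$ with $x\in P$ and $z\in G$.

Let $g\in E_2(n)$ vanish on $P^+$, and use the coordinates $x'=x-\chi(z)w$ and $z$. For $z\in G$ the polynomial $g(\cdot,z)$ is a multiple $\alpha f_P$. The factor $\alpha$ does not depend on $z$, because the quadratic part in $x'$ does not. So $g-\alpha f_P(x')$ vanishes on $\RR^d\times G$, and therefore equals $\beta f_G(z)$ for some $\beta$. The additional point gives $\beta=\lambda\alpha$. Hence $P^+$ is perfect. \qed

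\section{Centrally symmetric perfect Delaunay polytopes in dimension $8$}\label{SecEight}

Put the origin at the center of a centrally symmetric Delaunay polytope. The lattice then becomes a coset $X=c+L$ with $2c\in L$ and $c\notin L$. In a given dimension all such cosets are linearly isomorphic. For a form $Q$ with $Q\geq1$ on $X$ put
\begin{equation*}
\Min Q=\{z\in X: Q[z]=1\}.
\end{equation*}
The polytope is $\Min Q$ for a positive definite such $Q$. By separating even and odd parts of a polynomial, we see that it is perfect if and only if $Q$ is the only form equal to $1$ on $\Min Q$. We follow Voronoi's adjacency method. The point is that the neighbors of the most degenerate form are given by the $7$-dimensional classification.

\subsection{Three forms}
For $z\in\RR^8$ let $t=z_1+\dots+z_8$. We realize the root lattice $\mathsf{E}_7$ as the set of vectors of $\ZZ^8\cup(\frac12+\ZZ)^8$ with $t=0$. Put $x_{ij}=e_i+e_j-\frac14\one$ and $X_7=x_{12}+\mathsf{E}_7$. The minimal vectors of $X_7$ have norm $\frac32$ and form the Gosset polytope $\Gamma=\{\pm x_{ij}\}$. Non-proportional vectors of $\Gamma$ have scalar product $\pm\frac12$.

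The $28$ matrices $x_{ij}x_{ij}^T$ have Gram matrix $2I+\frac14J$, where $J$ is the all-ones matrix. So they are independent, and a quadratic form on the hyperplane $t=0$ can be prescribed arbitrarily, and uniquely, on the $28$ pairs of $\Gamma$.

Let $w=\frac14\one-e_1$ and $X=X_7+\ZZ w$. We write $z=x+tw$ as $(x,t)$, so that $X=X_7\times\ZZ$. The set $X$ is invariant under permutations of the coordinates. We use the following forms.
\begin{enumerate}
\item The {\em slab forms} $4a^2$, where $a$ is linear and $a(X)=\frac12+\ZZ$. They are all equivalent under the linear automorphisms of $X$.
\item $Q_2[z]=\frac23|x|^2$, with $\Min Q_2=\Gamma\times\ZZ$.
\item $Q_3[z]=\frac23(|z|^2+\frac12t^2)$, with $\Min Q_3=\Gamma\cup\{\pm e_i\}$.
\end{enumerate}
To check the last claim, note that the layer $t=1$ of $X$ lies in $\ZZ^8\cup(\frac12+\ZZ)^8$, and that $Q_3\geq\frac{5}{12}t^2>1$ for $|t|\geq 2$. A form vanishing on $\Gamma$ is divisible by $t$, so it is zero if it also vanishes on the $e_i$. Thus $\Min Q_3$ is perfect, and its $36$ pairs impose independent conditions on the $36$-dimensional space of forms.

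Let $\mathcal V$ be the set of images of these forms under the linear automorphisms of $X$. For $Q\in\mathcal V$ let $K(Q)$ be the cone of forms that are nonnegative on $\Min Q$.

\subsection{Adjacencies}
\begin{proposition}\label{PropTangent}
For $Q\in\mathcal V$ the cone $K(Q)$ is generated by positive semidefinite forms and forms $Q'-Q$ with $Q'\in\mathcal V$.
\end{proposition}
\proof All the forms $Q'-Q$ belong to $K(Q)$. We treat the three cases in turn.

{\em The form $Q_3$.} The cone $K(Q_3)$ is simplicial, and each extreme ray vanishes on $35$ of the $36$ pairs. So for each pair we need a form $Q'\neq Q_3$ of $\mathcal V$ that equals $1$ on the other pairs. By symmetry there are two cases. For $\pm e_1$ take $Q_2$, since $e_i=(x_{1i},1)$ for $i\geq2$. For $\pm x_{12}$ take the slab form of $a_0=z_1+z_2-\frac t2$.

{\em A slab form $Q=4a^2$.} Restriction to the hyperplane $a=\frac12$ identifies $K(Q)$ with $Erdahl(7)$. The constants and the squares correspond to positive semidefinite forms. By \cite{Seven}, each of the other extreme rays is determined by its zero set, which is equivalent to one of
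\begin{equation*}
\{0,1\}\times\ZZ^6,\qquad 2_{21}\times\ZZ,\qquad 3_{21},\qquad ER_7.
\end{equation*}
Every affine automorphism of the layer $X\cap\{a=\frac12\}$ extends to a linear automorphism of $X$. So it suffices to obtain each of these four sets as $\Min Q'\cap\{a=\frac12\}$, for some $a$ and some $Q'\in\mathcal V$.

Any slab form $Q'\neq Q$ gives the first set. The form $Q_2$ gives the second with $a=x_{12}\cdot x$, and the third with $a=t-x_{12}\cdot x$. Finally $\Min Q_3\cap\{a_0=\frac12\}$ has $35$ points, which impose independent conditions on the $36$-dimensional space $E_2(7)$. It is therefore a perfect Delaunay set, and by \cite{Seven} it is $ER_7$.

{\em The form $Q_2$.} Let $E\in K(Q_2)$ and let $\gamma\geq0$ be its coefficient of $t^2$. If $\gamma=0$, then $E$ is a form in $x$ that is nonnegative on $\Gamma$. Such forms are generated by the $28$ forms $4(x_{ij}\cdot x)^2-Q_2$, each of which vanishes on all pairs of $\Gamma$ but one.

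Now let $\gamma=1$. After subtracting a form of the preceding kind, $E$ becomes
\begin{equation*}
E_y=(t-y\cdot x)^2-q_y[x],\qquad\text{where } q_y[x]=\dist(y\cdot x,\ZZ)^2\text{ for } x\in\Gamma,
\end{equation*}
for some $y$ in the span of $\mathsf{E}_7$. The hyperplanes $y\cdot x\in\frac12+\ZZ$, $x\in\Gamma$, cut this span into polytopes, and on each of them $E_y$ is an affine function of $y$. So we may assume that $y$ is a vertex, which means that
\begin{equation*}
T=\{x\in\Gamma: y\cdot x\in\tfrac12+\ZZ\}
\end{equation*}
has rank $7$. Then $E_y$ is determined up to a factor by its vanishing on
\begin{equation*}
Z_y=\{(x,t)\in\Gamma\times\ZZ: |t-y\cdot x|\leq\tfrac12\}.
\end{equation*}
It remains to find $Q'\neq Q_2$ in $\mathcal V$ with $Z_y\subset\Min Q'$. Using automorphisms of $X$ that fix $Q_2$, we may translate $y$ by $\mathsf{E}_7$ and apply the Weyl group $W(\mathsf{E}_7)$, which contains $-1$.

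Choose seven independent vectors in $T$, and let $k$ be the index in $\mathsf{E}_7^*$ of the lattice they generate. The vector $y'=y-x_{12}$ has integral scalar products with them, so $ky'\in\mathsf{E}_7$. Their Gram matrix is $\frac12(3I+S)$, where $S$ has zero diagonal and other entries $\pm1$. Hence $\det(3I+S)=64k^2$.

The eigenvalues $\theta_i$ of $S$ lie in $(-3,6]$, have sum $0$, and have sum of squares $42$. Let $g$ be the quadratic polynomial that agrees with $\log(3+\theta)$ to first order at $-1$ and takes the same value at $6$. The third derivative of the logarithm is positive, so $\log(3+\theta)\leq g(\theta)$ on $(-3,6]$, with equality only at $-1$ and $6$. Therefore
\begin{equation*}
\log\det(3I+S)\leq\sum_i g(\theta_i)=6g(-1)+g(6)=\log 576 .
\end{equation*}
So $k\leq3$. If $k=3$, then $S+I$ has rank one, and after changes of sign $S=J-I$. We now distinguish the possible orders of $y'$ modulo $\mathsf{E}_7$.

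If the order is $1$, we may take $y=x_{12}$ and $Q'=4(t-x_{12}\cdot x)^2$.

If the order is $2$, then modulo $2\mathsf{E}_7$ the vector $2y'$ is $2x_{12}$, a root, or a vector of norm $4$. In the first case $T$ is empty, and in the second it is orthogonal to the root. So we may assume that $2y'$ has norm $4$, and these vectors form one orbit under $W(\mathsf{E}_7)$. In suitable orthonormal coordinates $X_7$ consists of the vectors $(v,\sqrt2\,s)$ with
\begin{equation*}
(v,s)\in(e_1+\mathsf{D}_6)\times(\tfrac12+\ZZ)\quad\text{or}\quad (v,s)\in(\tfrac12\one+\mathsf{D}_6)\times\ZZ,
\end{equation*}
and $y'=(e_1,0)$. Replace $t$ by $s'=t-y\cdot x$. Then $X$ is given by the additional condition $s'-s\in\ZZ$. The set $Z_y$ consists of the points $(\pm e_i,\pm\frac12,\pm\frac12)$ and the points $(v,0,0)$ of $X$ with $v\in\{\pm\frac12\}^6$. Exchanging $s$ and $s'$ preserves $X$ and $Z_y$, and it maps $Q_2=\frac23(|v|^2+2s^2)$ to the required $Q'$.

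If the order is $3$, then $k=3$, and the seven vectors can be taken to have mutual scalar products $\frac12$. They form a simplex facet of $3_{21}$, and these facets form one orbit under $W(\mathsf{E}_7)$ \cite{Coxeter}. So we may assume that the vectors are $x_{12},\dots,x_{18}$. The vector $y_0=\frac19\sum_{i\geq2}x_{1i}$ has scalar product $\frac12$ with each of them, and $-\frac16$ with the other $x_{ij}$. The three classes modulo $\mathsf{E}_7$ of solutions of $y\cdot x_{1i}\in\frac12+\ZZ$ are thus those of $x_{12}$ and $\pm y_0$. We may take $y=y_0$. Then $Z_y=\Min Q_3\setminus\{\pm e_1\}$, and $Q'=Q_3$ works. \qed

{\bf Proof of Theorem \ref{ThmEight}}: Let $P=\Min Q^*$ be a centrally symmetric perfect Delaunay polytope in $X$, and put $\phi(Q)=\sum_{z\in P}Q[z]$. The values on $X$ of the forms of $\mathcal V$ are positive rationals with bounded denominators. So some $Q\in\mathcal V$ minimizes $\phi$. By Proposition \ref{PropTangent}, $\phi$ is nonnegative on $K(Q)$, and this cone contains $Q^*-Q$. Hence $\phi(Q)\leq\phi(Q^*)=|P|$. It follows that $Q=1$ on $P$, and so $Q=Q^*$ by perfection. As $Q^*$ is positive definite, it is equivalent to $Q_3$. \qed

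\section{Covariance and the upper bound}\label{SecUpper}

A lattice is {\em stable} if it has covolume $1$ and every sublattice has covolume at least $1$ in its span. Write $\mu$ for the covering radius. By \cite[Theorem 6.7]{RSD}, a stable lattice $L$ of rank $k$ has $\mu(L)^2\leq 3kL_k^2$, where $L_k$ is the largest isotropic constant of a symmetric convex body of dimension at most $k$. By \cite{KL} the $L_k$ are bounded. So there is an absolute constant $A$ with $\mu(L)^2\leq Ak$. The reduction to stable lattices below follows the pattern of \cite{RSD,SW}.

\begin{lemma}\label{LemCov}
The covariance matrix $C$ of any probability measure on a Delaunay set of $\ZZ^n$ satisfies $\det C\leq A^n$.
\end{lemma}
\proof Give $L=\ZZ^n$ the Euclidean structure of the empty sphere, and let $c$ be the center. We use the canonical filtration $0=L^0\subset\dots\subset L^k=L$ (see \cite{RSD}). Let $V_i$ be the orthogonal complement of $L^{i-1}$ in the span of $L^i$, and let $n_i=\dim V_i$. The projection of $L^i$ to $V_i$ is a stable lattice scaled by a factor $d_i$, and $d_1<\dots<d_k$. Rounding one step at a time gives $\mu(L^i)^2\leq A\sum_{j\leq i}n_jd_j^2$.

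Let $v$ be a vertex and write $v-c=\sum x_i$ with $x_i\in V_i$. Since $v$ is a closest point to $c$ in $v+L^i$, we have
\begin{equation*}
\sum_{j\leq i}|x_j|^2\leq\mu(L^i)^2\leq A\sum_{j\leq i}n_jd_j^2\qquad\text{for all } i.
\end{equation*}
The numbers $d_i^{-2}$ decrease, so summation by parts gives $\sum_i|x_i|^2/d_i^2\leq An$. The left side is $Q'[v-c]$ for a form $Q'$ of determinant $1$ on $\ZZ^n$. Hence $\Tr(Q'C)\leq An$, and the inequality of arithmetic and geometric means gives the result. \qed

{\bf Proof of the upper bound in Theorem \ref{ThmPerfect}}: Put $d=n(n+1)/2$ and $N=d+n$. Consider the $N$-dimensional space of pairs $(m,C)$, with $m\in\RR^n$ and $C$ positive definite. The group $\AGL_n(\ZZ)$ acts on it as on means and covariances, and it preserves Lebesgue measure. By \cite{Minkowski}, the reduced forms of determinant at most $1$ have volume
\begin{equation*}
v_n=\frac{2}{n+1}\prod_{k=2}^n\pi^{-k/2}\,\Gamma(k/2)\,\zeta(k)=n^{n^2/4}e^{O(n^2)}.
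\end{equation*}
So every orbit with $\det C\leq A^n$ meets a fixed set $\mathcal F$ of volume $A^dv_n$.

Take one perfect Delaunay set $P$ of each type. Scale $f_P$ to have coprime integer coefficients, and let $Q$ be its quadratic part. Choose vertices $x_1,\dots,x_N$ imposing independent conditions on $E_2(n)$. A probability vector $p$ with $N$ positive entries defines a measure on these vertices, with mean $m(p)$ and covariance $C(p)$. Put
\begin{equation*}
W_P=\{(m(p),tC(p))\;:\; p\text{ as above},\ 0<t<1\}.
\end{equation*}

Suppose that $(m,tC)=(m,t'C')$ arises both from $P$ and from a perfect Delaunay set $P'$, with $t\leq t'$. Under the second measure the mean of $f_P$ is nonnegative, and it equals
\begin{equation*}
f_P(m)+\Tr(QC')\leq f_P(m)+\Tr(QC)=0.
\end{equation*}
So equality holds. Thus $t=t'$, and $f_P$ vanishes on the chosen vertices of $P'$, which gives $P=P'$. In particular $(p,t)$ parametrizes $W_P$ injectively. Moreover, a group element can map a point of one of our sets $W_P$ into another only if the two sets coincide and the element preserves $P$. Such an element is determined by the images of $n+1$ vertices, so there are at most $2^{n(n+1)}$ of them. With Lemma \ref{LemCov} this gives
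\begin{equation}\label{EqVol}
\sum_P\vol W_P\leq 2^{n(n+1)}A^dv_n.
\end{equation}

We now bound $\vol W_P$ from below. The change of variables $(m,C)\mapsto(m,C+mm^T)$ has Jacobian $1$, and it maps $(m(p),C(p))$ to $\sum p_i(x_i,x_ix_i^T)$. These points fill a simplex with integer vertices in the hyperplane defined by $f_P$, and the coefficients of $f_P$ give a primitive integer normal to this hyperplane. Hence the Jacobian of the parametrization is a nonzero integer multiple of
\begin{equation*}
t^{d-1}\Tr(QC(p))=t^{d-1}\sum_{i<j}p_ip_j\,Q[x_i-x_j]\;\geq\; t^{d-1}\sum_{i<j}p_ip_j.
\end{equation*}
Integrating, we get
\begin{equation*}
\vol W_P\geq\frac1d\cdot\frac{N-1}{2(N+1)}\cdot\frac1{(N-1)!}\geq\frac1{6\,N!}.
\end{equation*}
Since $\log N!=n^2\log n+O(n^2)$, the bound follows from \eqref{EqVol}. \qed

\section{Construction of many perfect Delaunay polytopes}\label{SecLower}

By applying Lemma \ref{LemRound} repeatedly, we obtain Delaunay sets whose points are the outputs of a sequence of rounding operations. These sets are far from perfect, and we have no control over the vertices that must be added to make them perfect. We therefore arrange that a table of integers, which depends on the outputs, can be read off from an extreme ray of the corresponding face. Then we count the tables.

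Auxiliary coordinates carrying binary digits are used in a related way by Castillo and Ferroni \cite{CF} to construct $0/1$-polytopes with many facets. Counting the outputs of a layered network by extracting digits is an idea from the theory of VC-dimension, see \cite{BMM}.

\subsection{Notation}
Let $n$ be large and put
\begin{equation*}
r=\lceil\log n\rceil,\quad b=\left\lfloor\frac{n-14}{r(r+7)}\right\rfloor,\quad s=rb,\quad m=rs,\quad k=m+2s+1,\quad M=\left\lfloor \frac b{r^2}\right\rfloor.
\end{equation*}
Cut $\{1,\dots,m\}$ into consecutive {\em blocks} $I_0,\dots,I_{r-1}$ of size $s$, and cut each block into consecutive {\em groups} of size $b$. If $p\in I_j$ has position $\nu\in\{0,\dots,b-1\}$ in its group, put $\nu(p)=jb+\nu$. Thus $0\leq\nu(p)<s$.

Give the basis vectors $e_{m+1},\dots,e_k$ of $\ZZ^k$, in this order, the names
\begin{equation*}
c_s,\ c'_s,\ c_{s-1},\ c'_{s-1},\ \dots,\ c_1,\ c'_1,\ c_0 .
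\end{equation*}
Define a unitriangular basis $w_1,\dots,w_k$ of $\ZZ^k$ by $w_k=e_k$ and
\begin{equation*}
w_p=e_p+\begin{cases}
c_{\nu(p)+1}&\text{if } p\leq m,\\
c_{j-1}+c'_{j-1}&\text{if } e_p\in\{c_j,c'_j\}\text{ with } j\geq2,\\
c_0&\text{if } e_p\in\{c_1,c'_1\}.
\end{cases}
\end{equation*}
Let $F=\{0,w_1,\dots,w_{k-1}\}$, and let $u$ be the linear form that vanishes on $F$ and has $u(e_k)=1$. Then $u(c_j)=u(c'_j)=-(-2)^{j-1}$ for $j\geq1$. So
\begin{equation}\label{EqU}
u(e_{k-1})=-1\qquad\text{and}\qquad u(e_p)=(-2)^{\nu(p)}\quad\text{for } p\leq m.
\end{equation}

The squared determinant of a random $\pm1$ matrix of order $s+1$ has mean $(s+1)!$. By the usual passage from $\pm1$ matrices to $0/1$ matrices, there is a $0/1$ matrix $H$ of order $s$ with $|\det H|\geq2^{-s}\sqrt{(s+1)!}$. Let $h_1,\dots,h_{2s}\in\{0,1\}^s$ be the $s$ unit vectors followed by the rows of $H$.

Let $\mathcal T$ be the set of triples $\tau=(i,G,t)$, where $G$ is a group lying in a block after $I_i$ and $1\leq t\leq M-1$. We have $|\mathcal T|\leq r^3M\leq s$.

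\subsection{The Delaunay sets}
Consider an array whose rows are indexed by $\{0,1,\dots,2s\}\sqcup\mathcal T$. Its columns are indexed by $0$ and by symbols $\tau^+$, $\tau^-$ for $\tau\in\mathcal T$. We identify its cells with the vertices of a product of two unimodular simplices in $\ZZ^a$, where $a=2s+3|\mathcal T|$. This product is a Delaunay set. It is independent, as one sees from products of barycentric coordinates. We keep the following cells, for all $\tau\in\mathcal T$:
\begin{itemize}
\item the {\em neutral} cells $(l,0)$ with $0\leq l\leq 2s$, and $(0,\tau^+)$;
\item the {\em fixing} cells $(\tau,\tau^+)$ and $(\tau,\tau^-)$;
\item the {\em recording} cells $(l,\tau^+)$ and $(l,\tau^-)$ with $1\leq l\leq 2s$.
\end{itemize}
The neutral and fixing cells form a spanning tree on the rows and columns, so they affinely span $\RR^a$. By Lemma \ref{LemRound}(i) the cells kept form an independent Delaunay set. The total dimension will be
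\begin{equation*}
n'=a+k\leq m+7s+1\leq n-13.
\end{equation*}

Let $\eta>0$ be small. We attach a vector $\alpha\in\RR^k$ to each row and a vector $\beta\in\RR^k$ to each column. Put $\alpha(0)=\beta(0)=0$. For $1\leq l\leq 2s$ let $\alpha(l)$ be equal to $\frac3{10}h_l$ on every block and to $0$ on the last $2s+1$ coordinates. For $\tau=(i,G,t)$ put
\begin{equation*}
\beta(\tau^+)=\tfrac3{10}\one_{I_i}+\left(\tfrac tM-\tfrac12\right)\one_G,\qquad \beta(\tau^-)=\beta(\tau^+)-\eta e_k,\qquad \alpha(\tau)=\tfrac12\one-\beta(\tau^+).
\end{equation*}
The sum $\xi=\alpha+\beta$ is the restriction to the cells of an affine map $\RR^a\to\RR^k$.

The free parameters are numbers $B_{pq}\in(-1,0)$, one for each pair $p,q\leq m$ with $q$ in an earlier block than $p$. For a recording cell $(l,\tau^+)$ define $y(l,\tau)\in\ZZ^m\times\{0\}$ recursively, by letting $y_p$ be the nearest integer to
\begin{equation}\label{EqGate}
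\xi_p(l,\tau^+)+\sum_qB_{pq}\,y_q .
\end{equation}
For $\tau=(i,G,t)$, the vector $y(l,\tau)$ is zero on the blocks before $I_i$ and equals $h_l$ on $I_i$. As $h_l\neq0$, for almost all $B$ none of the numbers \eqref{EqGate} lies in $\frac12+\ZZ$. We call such $B$ {\em generic}.

\begin{lemma}\label{LemSet}
For generic $B$ there is a Delaunay set $D_B\subset\ZZ^a\times\ZZ^k$ whose fibers are:

(i) $\{0\}$ over each neutral cell;

(ii) $F\cup\{e_k\}$ over $(\tau,\tau^+)$, and $F\cup\{e_{k-1}\}$ over $(\tau,\tau^-)$;

(iii) $\{y(l,\tau)\}$ over both $(l,\tau^+)$ and $(l,\tau^-)$.
\end{lemma}
\proof We add the coordinates $y_1,\dots,y_k$ one at a time by Lemma \ref{LemRound}(ii). At step $p$ we use the affine function $\xi_p+\rho_p$, where $\rho_p$ is the following linear form in $y_1,\dots,y_{p-1}$.

For $p\leq m$, the coefficient of $y_q$ in $\rho_p$ is $B_{pq}$ if $q$ is in an earlier block, and $-\eta$ if $q$ is in the same block. For $p>m$ we prescribe $\rho_p$ on the basis formed by the truncations of $w_1,\dots,w_{p-1}$. Its value at $w_q$ is $2\eta$ if the $p$-th coordinate of $w_q$ is $1$, and $-\eta$ otherwise. There is one exception: we put $\rho_k(w_{k-1})=\eta$.

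Over a neutral cell all coordinates of $\xi$ lie in $(-\frac12,\frac12)$, so every step rounds to $0$. Over a recording cell, if $\eta$ is small enough in terms of $B$, the steps produce $y(l,\tau)$ and no tie occurs.

Over $(\tau,\tau^+)$ we have $\xi=\frac12\one$. By induction, the fiber after step $p$ consists of the truncations of $0,w_1,\dots,w_p$. Indeed, at step $p$ the point $0$ gives a tie, which produces $0$ and $e_p$. At each $w_q$ with $q<p$ the value $\frac12+\rho_p(w_q)$ rounds, without a tie, to the $p$-th coordinate of $w_q$.

Over $(\tau,\tau^-)$ only the last step is different. The tie moves from $0$ to the truncation of $w_{k-1}=e_{k-1}+e_k$, and the other roundings are unchanged. So $e_k$ is replaced by $e_{k-1}$.

At each step there is one tie over each fixing cell, and there are no others. The fixing cells lie in distinct columns, so the tied points are affinely independent, as Lemma \ref{LemRound} requires. \qed

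\subsection{Reading the table}
The {\em table} of a generic $B$ is the family of integers $u(y(l,\tau))$, for $1\leq l\leq 2s$ and $\tau\in\mathcal T$.

\begin{lemma}\label{LemRead}
The number of distinct tables is at most $2^{n^2}\Perf(n)$.
\end{lemma}
\proof Let $f\in E_2(n')$ vanish on $D_B$. The polynomials $f((\tau,\tau^+),\cdot)$ have the same quadratic part, and they all vanish on the simplex $F\cup\{e_k\}$. So they coincide, and
\begin{equation*}
\lambda(f)=f((\tau,\tau^+),e_{k-1})
\end{equation*}
does not depend on $\tau$.

Let $\delta\in\ZZ^a$ be the translation taking the column $\tau^+$ to the column $\tau^-$. The function $\psi(z,y)=f(z+\delta,y)-f(z,y)$ is affine. For $z=(\tau,\tau^+)$ it vanishes at all $y\in F$ and equals $-\lambda(f)$ at $y=e_{k-1}$. By \eqref{EqU} its linear part in $y$ is therefore $\lambda(f)u$. It also vanishes at $((l,\tau^+),y(l,\tau))$. This gives
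\begin{equation}\label{EqRead}
\lambda(f)\,u(y(l,\tau))=f((l,\tau^+),0)-f((l,\tau^-),0).
\end{equation}

The functions of $Erdahl(n')$ that vanish on $D_B$ form a face. On this face $\lambda$ is not identically zero, because $((\tau,\tau^+),e_{k-1})\notin D_B$. So the face has an extreme ray $f$ with $\lambda(f)\neq0$, and by \eqref{EqRead} this $f$ determines the table.

Since $D_B$ is spanning, $f$ is neither a constant nor a square. So $f=f_P\circ\pi$ with $P$ perfect of dimension at most $n'$. By Lemma \ref{LemEmbed} we can write $f=f_{P^+}\circ\pi^+$, where $\pi^+:\ZZ^{n'}\to\ZZ^n$ is affine. Here $P^+$ can be taken from a fixed list of representatives of the $\Perf(n)$ types.

By Lemma \ref{LemSet}(i) and (ii), $D_B$ contains $n'+1$ affinely independent points that do not depend on $B$. The map $\pi^+$ sends them into $P^+$ and is determined by their images. Thus each $P^+$ yields at most $(2^n)^{n'+1}\leq2^{n^2}$ tables. \qed

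\subsection{Counting the tables}
\begin{lemma}\label{LemCount}
The set of generic $B$ with a given table has measure at most
\begin{equation*}
\theta^{\,s\binom r2},\qquad\text{where}\quad\theta=\frac{(12s/M^2)^s}{|\det H|}.
\end{equation*}
\end{lemma}
\proof Fix $l$, $i$ and a group $G\subset I_j$ with $j>i$. Write $y^t=y(l,(i,G,t))$. The coordinates of $y^t$ in the blocks before $I_j$, and those in $I_j\setminus G$, do not depend on $t$. For $p\in G$ we have
\begin{equation*}
y^t_p=\left\lfloor x_{pil}+\frac tM\right\rfloor,\qquad\text{where}\quad x_{pil}=\alpha_p(l)+\sum_qB_{pq}\,y^t_q
\end{equation*}
does not depend on $t$. So $y^t_p-y^1_p\in\{0,1\}$. By \eqref{EqU}, the coefficients of $u$ on the blocks after $I_j$ are divisible by $2^{(j+1)b}$. Hence
\begin{equation*}
u(y^t)-u(y^1)\equiv\sum_{p\in G}(-2)^{\nu(p)}\,(y^t_p-y^1_p)\pmod{2^{(j+1)b}}.
\end{equation*}
The exponents $\nu(p)$ are distinct and less than $(j+1)b$. So the table determines all the differences $y^t_p-y^1_p$. These differences confine $x_{pil}$ modulo $1$ to an arc of length at most $2/M$.

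Let $B_{p,i}=(B_{pq})_{q\in I_i}\in(-1,0)^s$. There are $s\binom r2$ such vectors. Order them by increasing $p$ and, for equal $p$, by decreasing $i$. Then $x_{pil}$ is the sum of $B_{p,i}\cdot h_l$ and a function of the preceding vectors. So once the preceding vectors are fixed, each of the $2s$ numbers $B_{p,i}\cdot h_l$ lies modulo $1$ in a prescribed arc of length at most $2/M$.

The conditions given by the unit vectors place $B_{p,i}$ in a union of at most $2^s$ boxes with sides at most $2/M$. On one such box, each coordinate of $HB_{p,i}$ ranges over an interval of length at most $2s/M$. The part of this interval allowed by the corresponding arc has measure at most
\begin{equation*}
\left(\frac{2s}M+1\right)\frac2M\leq\frac{6s}{M^2}.
\end{equation*}
So the admissible $B_{p,i}$ form a set of measure at most $\theta$. We conclude by Fubini's theorem. \qed

{\bf Proof of the lower bound in Theorem \ref{ThmPerfect}}: The generic $B$ have total measure $1$. By Lemmas \ref{LemRead} and \ref{LemCount},
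\begin{equation*}
\log\Perf(n)\geq-s\binom r2\log\theta-n^2\log2 .
\end{equation*}
The number $s$ is of order $n/r$, and $M$ is of order $n/r^4$. With the bound on $\det H$ this gives $-\log\theta\geq s\left(\frac32\log n-O(\log r)\right)$. Also $s^2\binom r2=\frac12n^2(1-O(1/r))$. Since $r=\lceil\log n\rceil$, the bound follows. \qed

\section{Enumeration of Delaunay simplices}\label{SecSimplices}

The {\em volume} of a lattice simplex is the index of the sublattice generated by its edges. The lower bound below is an averaging argument of Minkowski--Hlawka type.

{\bf Proof of Theorem \ref{ThmSimplices}}: Consider a Delaunay simplex of $\ZZ^n$ of volume $V$. The uniform measure on its vertices has $\det C=V^2/(n+1)^{n+1}$. So Lemma \ref{LemCov} gives
\begin{equation*}
V\leq V_0=A^{n/2}(n+1)^{(n+1)/2}.
\end{equation*}
Put one vertex at the origin, and take the other vertices as the columns of a matrix. The rows of this matrix generate a subgroup of index $V$ in $\ZZ^n$, and this subgroup determines the type of the simplex. The subgroups of finite index in $\ZZ^n$ have Dirichlet series $\zeta(z)\zeta(z-1)\cdots\zeta(z-n+1)$. Evaluating it at $z=n+1$, we get
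\begin{equation*}
\Simp(n)\leq\zeta(2)\cdots\zeta(n+1)\,V_0^{n+1}\leq3\,V_0^{n+1}=n^{n^2/2}e^{O(n^2)}.
\end{equation*}

For the lower bound let $S$ be the regular Delaunay simplex of the root lattice $\mathsf{A}_n$. This lattice has covolume $\sqrt{n+1}$, and the closed circumscribed ball $\mathcal B$ of $S$ has radius less than $1$. Let $\kappa_n$ be the volume of the unit ball, and choose a prime $p$ with $\frac12\leq p\,\kappa_n\leq1$. Then $\log p=\frac n2\log n+O(n)$.

The lattice $\frac1p\mathsf{A}_n$ has a fundamental parallelepiped of diameter at most $\sqrt2\,n/p$. So for large $n$ the number of its points in $\mathcal B$ is at most
\begin{equation*}
\frac{\kappa_n\,(1+\sqrt2\,n/p)^n\,p^n}{\sqrt{n+1}}\leq\frac12\,p^{n-1}.
\end{equation*}
At least $p^{n-1}$ lattices contain $\mathsf{A}_n$ with index $p$, and each point of $\frac1p\mathsf{A}_n\setminus\mathsf{A}_n$ lies in exactly one of them. Hence at least $\frac12p^{n-1}$ of these lattices meet $\mathcal B$ only in the vertices of $S$, and so have $S$ as a Delaunay simplex. Two of them give the same type only if they differ by an affine map permuting the vertices of $S$. Therefore
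\begin{equation*}
\Simp(n)\geq\frac{p^{n-1}}{2\,(n+1)!}=n^{n^2/2}e^{O(n^2)}.
\end{equation*}
This completes the proof. \qed

\end{document}
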